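\documentclass{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\gk}{GKdim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Fibre dimension and flatness over noncentral subalgebras}
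\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian Cohen-Macaulay algebra over any field, and let $Z$ be a smooth affine commutative subalgebra, not necessarily central. We show that the flat dimension of $A$ over $Z$ is exactly the largest amount by which the Gelfand-Kirillov dimension of a fibre exceeds its expected value. This strengthens a flatness criterion of K.~A.~Brown for central subalgebras. Over an Auslander regular subalgebra we prove a similar formula, in which higher Tor modules appear alongside the fibres. They can be omitted in two important cases, but not in general: we embed $U(\mathfrak{sl}_6)$ in a ring of differential operators so that no induced module is too large, although the extension is flat on neither side.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{start}
A morphism from an irreducible Cohen-Macaulay variety onto a smooth one is flat precisely when its fibres all have the same dimension. Brown \cite[Theorem 5.1]{Br} proved a noncommutative version of this ``miracle flatness'' theorem. He takes an affine noetherian Cohen-Macaulay algebra $A$ over an uncountable algebraically closed field, torsion-free over a smooth affine central domain $Z$, with no closed fibre $A/A\m$ equal to zero. He shows that $A$ is flat over $Z$ if and only if every closed fibre has the same Gelfand-Kirillov dimension as the generic fibre, and he calls such extensions \emph{unruffled}. In \cite[7.4]{Br} he asks whether anything of this kind holds for noncentral subalgebras.

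We answer this question, and at the same time turn the criterion into a formula. For smooth $Z$, our main theorem (\ref{main}) reads as follows.

\begin{thm}
Let $k$ be any field and let $A$ be a left noetherian Cohen-Macaulay $k$-algebra with $\gk A=n$. Let $Z\subseteq A$ be a smooth affine commutative domain of dimension $d$, not necessarily central. Then the flat dimension of $A$ as a right $Z$-module is
\[
\fd A_Z \;=\; \max_{\p\in\operatorname{Spec}Z}\bigl(\gk A/A\p+\hgt\p\bigr)-n .
\]
If $A$ satisfies the Nullstellensatz condition {\rm (N)} of (\ref{null}), then the maximum is attained at a maximal ideal. If moreover no closed fibre is zero, then $A$ is flat over $Z$ if and only if $\gk A/A\m$ is independent of the maximal ideal $\m$.
\end{thm}

\subsection{}\label{defs}
Modules are left modules unless we say otherwise. The \emph{grade} of a finitely generated $A$-module $M$ is $j_A(M)=\inf\{i:\Ext^i_A(M,A)\neq0\}$. We put $j_A(0)=+\infty$ and $\gk 0=-\infty$. An algebra $A$ of finite GK-dimension $n$ is \emph{Cohen-Macaulay} if $j_A(M)+\gk M=n$ for every nonzero finitely generated module $M$. As in \cite{Br}, \emph{smooth} means regular.

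Condition (N) holds for all affine algebras over uncountable fields, so the theorem contains Brown's. It also holds, over every field, for enveloping algebras, Weyl algebras and noetherian connected graded algebras. It cannot simply be deleted; see (\ref{examples}). The full statement (\ref{main}) has a pointwise form, and it allows $Z$ to be singular provided $\fd A_Z$ is finite.

\subsection{}\label{noncomm}
The natural goal is to drop commutativity of the subalgebra as well. Let $B\subseteq A$ be Cohen-Macaulay noetherian algebras of GK-dimensions $d$ and $n$, with $B$ Auslander regular and $A$ Auslander-Gorenstein. Miracle flatness suggests that flatness should follow from the condition
\begin{equation}\label{naive}
\gk(A\otimes_BN)\;\le\;\gk N+n-d\qquad\text{for all finitely generated $B$-modules $N$.}
\end{equation}
\emph{This is false.} In (\ref{counter}) we give a counterexample in which $A$ is a simple domain and $B=U(\mathfrak{sl}_6(\C))$. A variant of it has equality in \eqref{naive} for every $N$, on both sides. What is true, by Theorem (\ref{general}), is that
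\begin{equation}\label{gkformula}
\fd{}_BA\;=\;\max_{N\neq 0,\;s\ge0}\bigl(\gk\Tor_s^B(A,N)-\gk N-s\bigr)-(n-d).
\end{equation}
Condition \eqref{naive} concerns the terms with $s=0$. These terms suffice when $B$ is finite over an affine central subalgebra (\ref{pi}). For graded algebras, under a noetherian hypothesis on $A\otimes B^{op}$, the single term with $s=0$ and $N=k$ suffices (\ref{graded}). Theorem (\ref{general}) is proved in terms of grades alone, so it also provides a flatness criterion free of GK-dimension, as requested in \cite[7.1]{Br}.

\subsection{}
The closest earlier work is \cite{Br}, from which we take the use of depth for bimodules and the method of (\ref{flatdim}). Gee and Newton \cite[Proposition A.30]{GN} proved a miracle flatness criterion for Cohen-Macaulay modules over Iwasawa algebras with a commuting action of a regular local ring; see also \cite[\S4]{Pa}. Futorny and Ovsienko \cite{FO} proved that certain filtered algebras are free over a commutative subalgebra whose generators have symbols forming a complete intersection. Theirs is a sufficient condition on the associated graded algebra, whereas ours is necessary and sufficient and needs no filtration. The Cohen-Macaulay property for rings finite over their centres is studied in \cite{BM}.

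\subsection{}
Section \ref{s2} collects estimates on the growth of fibres, and Section \ref{s3} relates this growth to Koszul homology. The main theorem is proved in Section \ref{s4}. Section \ref{s5} treats noncommutative subalgebras, Section \ref{s6} contains the counterexample, and Section \ref{s7} records what remains open.

\section{The growth of fibres}\label{s2}

\subsection{Standing hypotheses}\label{stand}
In Sections \ref{s2}--\ref{s4}, $k$ is an arbitrary field and $A$ is a left noetherian $k$-algebra of finite GK-dimension $n$. The subalgebra $Z$ is a commutative affine domain of Krull dimension $d$, acting on $A$ from the right. We write $\kappa(\p)$ for the residue field at a prime $\p$ of $Z$. A \emph{bimodule} is an $A$-$Z$-bimodule which is finitely generated over $A$, with $k$ acting centrally. It is thus a module over the left noetherian ring $A\otimes Z$.

We use two facts from \cite[Proposition 5.1]{KL}. First, GK-dimension does not increase on passing to subquotients. Second, if $\alpha$ is an injective endomorphism of a finitely generated module $M$, then
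\begin{equation}\label{drop}
\gk M/\alpha(M)\;\le\;\gk M-1 .
\end{equation}
The grade of an extension is at least the smaller of the grades of its two ends. So if $A$ is Cohen-Macaulay, GK-dimension is automatically exact on finitely generated modules.

\subsection{The Nullstellensatz}\label{null}
We say that $A$ satisfies (N) if, for every commutative affine $k$-algebra $C$, the endomorphism ring of every simple $A\otimes C$-module is algebraic over $k$. The next lemma is standard; the arguments go back to Amitsur and Quillen. See \cite[Chapter 9]{MR} and \cite{ASZ} for further cases.

\begin{lem}
Condition {\rm (N)} holds if $k$ is uncountable and $A$ is affine. It holds over any field if $A$ has an exhaustive $\mathbb N$-filtration by finite dimensional subspaces with $\gr A$ left noetherian.
\end{lem}

\begin{proof}
A simple $A\otimes C$-module $S$ with a transcendental endomorphism $\theta$ is a vector space over $k(\theta)$. In the first case this is impossible, since $\dim_kS$ is countable and $\dim_kk(\theta)$ is not.

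In the second case, filter $C$ by the powers of a finite dimensional generating subspace containing $1$, and give $\theta$ degree $0$. Filter $S$ as a cyclic $A\otimes C[\theta]$-module. Then $\gr S$ is a noetherian module over $(\gr A\otimes\gr C)[\theta]$, and its homogeneous components are finitely generated over $k[\theta]$. One nonzero $f\in k[\theta]$ therefore kills all its $k[\theta]$-torsion. Hence $S=S[f^{-1}]$ is free over $k[\theta,f^{-1}]$, which is impossible for a nonzero $k(\theta)$-space.
\end{proof}

\subsection{Bimodules}\label{bimod}
In this paragraph $Z$ may be any commutative affine algebra. The first part of the lemma is \cite[Lemma 3.2]{Br}. The second is what allows us to dispense with centrality.

\begin{lem}
Let $M$ be a bimodule and $I$ an ideal of $Z$.

1. If $I$ kills no nonzero element of $M$, then some $y\in I$ acts injectively on $M$.

2. Let $L$ be a bimodule subquotient of $M$ with $LI=0$. Then $L$ has a finite filtration whose factors are subquotients of the $A$-module $M/MI$.
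\end{lem}

\begin{proof}
1. Suppose $M\ne0$, and choose $\p$ maximal among the annihilators in $Z$ of nonzero elements of $M$. Then $\p$ is prime, and the elements killed by $\p$ form a nonzero sub-bimodule which is torsion-free over $Z/\p$. Repeating this in the quotient gives a finite filtration of $M$ by such bimodules. So $M$ has only finitely many associated primes over $Z$. None contains $I$, and prime avoidance supplies $y$.

2. Write $L=M'/M''$. The ideal of $A\otimes Z$ generated by $I$ is centrally generated, so its Rees ring is left noetherian and the Artin-Rees lemma applies. Thus $M'\cap MI^l\subseteq M'I\subseteq M''$ for some $l$, and $L$ is a subquotient of $M/MI^l$. Each $MI^i/MI^{i+1}$ is an image of a finite direct sum of copies of $M/MI$.
\end{proof}

\subsection{Small fibres are dense}\label{dense}

\begin{lem}
Let $\p$ be a prime of $Z$, let $g\in Z\setminus\p$, and let $M$ be a bimodule with $M\p=0$. Then there is a maximal ideal $\m\supseteq\p$ with $g\notin\m$ and
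\[ \gk M/M\m\;\le\;\gk M-\dim Z/\p .\]
In particular, the maximal ideals $\m$ with $\gk A/A\m\le n-d$ are Zariski dense.
\end{lem}

\begin{proof}
We use induction on $e=\dim Z/\p$, the case $e=0$ being trivial. The $Z/\p$-torsion sub-bimodule $M'$ of $M$ is finitely generated over $A$, so it is killed by some $f\in Z\setminus\p$. Choose a prime $\q\supset\p$ with $\dim Z/\q=e-1$ and $fg\notin\q$, and put $M''=M/(M'+M\q)$. An element of $\q\setminus\p$ acts injectively on $M/M'$, so $\gk M''\le\gk M-1$ by \eqref{drop}.

Apply the induction hypothesis to $\q$, $fg$ and $M''$, obtaining $\m$. Since $\m+fZ=Z$, we have $M'=M'\m$. Hence $M/M\m=M''/M''\m$, and the inequality follows.
\end{proof}

\subsection{Central subalgebras}\label{central}
When $Z$ is central, let $Q$ be its field of fractions and set $\gamma=\gk_Q(A\otimes_ZQ)$. Following \cite{Br}, $Z$ is \emph{unruffled at} $\m$ if $\gk A/A\m=\gamma$, and \emph{unruffled} if this holds for every maximal ideal $\m$. The two parts below are forms of \cite[Corollary 2]{SZ} and \cite[Lemma 2.5]{Br}.

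\begin{lem}
Suppose that $Z$ is central.

1. $\gamma\le n-d$.

2. If $\m$ is maximal and $\Tor_1^Z(A,Z/\m)=0$, then $\gk A/A\m\le\gamma$.
\end{lem}

\begin{proof}
Let $V\subseteq A$ and $W\subseteq Z$ be finite dimensional subspaces containing $1$, with $W$ generating $Z$.

1. Multiply a $k$-basis of $W^l$ by elements of $V^l$ which are $Q$-independent in $A\otimes_ZQ$. The products are $k$-independent, so $\dim_k(V+W)^{2l}\ge\dim_kW^l\cdot\dim_QQV^l$. Since $\dim_kW^l$ grows like $l^d$, the claim follows.

2. Lift any $Z/\m$-basis of $A/A\m$ to $A$. This gives a map $F\to A$ from a free $Z$-module. By the vanishing of $\Tor_1$ and induction on length, $F\otimes_ZL\to A\otimes_ZL$ is bijective for every finite length module $L$ supported at $\m$. So the kernel of $F\to A$ lies in $\bigcap_iF\m^i=0$. Elements of $V^l$ which are $Z/\m$-independent in $A/A\m$ are therefore $Q$-independent in $A\otimes_ZQ$. As $Z/\m$ is finite over $k$, this suffices.
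\end{proof}

\section{Homological tools}\label{s3}

\subsection{Acyclicity}\label{acyc}
We need the following form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lem}
Let $0\to C_r\to\dots\to C_0\to0$ be a complex of finitely generated projective $A$-modules, and let $H_\tau$ be its highest nonzero homology module. Then $j_A(H_\tau)\le r-\tau$.
\end{lem}

\begin{proof}
The module $H_\tau$ embeds in the cokernel $Y$ of $C_{\tau+1}\to C_\tau$, and $C_r\to\dots\to C_\tau$ is a resolution of $Y$ of length $r-\tau$. If $\Ext^i_A(H_\tau,A)$ vanished for all $i\le r-\tau$, dimension shifting would give $\Hom_A(H_\tau,Y)=0$.
\end{proof}

\subsection{Depth is codimension}\label{depth}
Let $\mathbf x=(x_1,\dots,x_r)$ generate an ideal $I$ of $Z$. We write $H_i(\mathbf x;M)$ for the Koszul homology of a $Z$-module $M$; it is killed by $I$. If $M\ne MI$, let $\tau(M)$ be the largest $i$ with $H_i(\mathbf x;M)\neq0$. By Lemma (\ref{bimod}).2, all the modules $H_i(\mathbf x;A)$ vanish when $AI=A$.

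\begin{prop}
If $A$ is Cohen-Macaulay and $AI\ne A$, then $\gk A/AI=n-r+\tau(A)$.
\end{prop}

\begin{proof}
Put $\tau=\tau(A)$. The Koszul complex of $A$ consists of bimodules which are finite direct sums of copies of $A$. By Lemma (\ref{bimod}).2, exactness of GK-dimension and Lemma (\ref{acyc}),
\[ \gk A/AI\;\ge\;\gk H_\tau(\mathbf x;A)\;=\;n-j_A(H_\tau(\mathbf x;A))\;\ge\; n-r+\tau. \]

For the reverse inequality we construct a regular sequence, as in \cite[\S3]{Br}. Let $M$ be a bimodule with $M\ne MI$ and $\tau(M)<r$. Then $H_r(\mathbf x;M)$, which is the annihilator of $I$ in $M$, is zero. By Lemma (\ref{bimod}).1, some $y\in I$ acts injectively on $M$. Since $y$ kills Koszul homology, there are exact sequences
\[ 0\to H_i(\mathbf x;M)\to H_i(\mathbf x;M/My)\to H_{i-1}(\mathbf x;M)\to0. \]
Hence $\tau(M/My)=\tau(M)+1$, while $\gk M/My\le\gk M-1$ by \eqref{drop}. Starting from $A$, we can take this step $r-\tau$ times. We reach a module of GK-dimension at most $n-r+\tau$ which maps onto $A/AI$.
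\end{proof}

\subsection{An Auslander-Buchsbaum formula}\label{ab}
For a prime $\p$ of $Z$, set
\[ t(\p)\;=\;\sup\{s:\Tor_s^Z(A,\kappa(\p))\ne0\}. \]

\begin{lem}
Suppose that $A$ is Cohen-Macaulay and $0\le t(\p)<\infty$. Then $A\p\neq A$ and
\[ \gk A/A\p\;\ge\;n-\depth Z_\p+t(\p), \]
with equality if $\p$ is maximal.
\end{lem}

\begin{proof}
Let $\mathbf x=(x_1,\dots,x_r)$ generate $\p$. There is a spectral sequence
\[ \Tor_s^Z\bigl(A,H_q(\mathbf x;Z_\p)\bigr)\;\Longrightarrow\;H_{s+q}(\mathbf x;A)_\p . \]
The modules $H_q(\mathbf x;Z_\p)$ are $\kappa(\p)$-vector spaces, and the highest nonzero one has $q=r-\depth Z_\p$ \cite[Theorem 17.4]{E}. The corner term survives, so the highest nonzero degree of the abutment is $t(\p)+r-\depth Z_\p$. Thus $A\p\ne A$, and $\tau(A)$ is at least this number. If $\p$ is maximal, localising does not change the Koszul homology, so $\tau(A)$ equals this number. Now apply Proposition (\ref{depth}).
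\end{proof}

\subsection{Detecting the flat dimension}\label{flatdim}
For $0\ne c\in Z$ write $Z_c=Z[c^{-1}]$ and $A_c=A\otimes_ZZ_c$. The next proof adapts that of \cite[Lemma 3.7]{Br}.

\begin{lem}
Suppose that $A_c$ has finite flat dimension $t$ over $Z_c$. Then $t=t(\p)$ for some prime $\p$ not containing $c$. If $A$ satisfies {\rm (N)}, then $\p$ can be taken to be maximal.
\end{lem}

\begin{proof}
Using prime filtrations of cyclic modules, we find a prime $\p$ with $T=\Tor_t^Z(A,Z/\p)_c\ne0$. Choose $\p$ maximal with this property; clearly $c\notin\p$. Let $y\in Z\setminus\p$. Then $\Tor_i^Z(A,Z/(\p+yZ))_c$ vanishes for $i=t$ by the choice of $\p$, and for $i=t+1$ by the definition of $t$. So $y$ acts bijectively on $T$. Therefore $T=\Tor_t^Z(A,\kappa(\p))$ and $t(\p)=t$.

Now $T$ is finitely generated over $A\otimes Z_c$, so it has a simple quotient $S$. Every $y\notin\p$ acts surjectively on $S$, so $Z/\p$ embeds in the endomorphism ring of $S$. Under (N), the domain $Z/\p$ is then algebraic over $k$, and is a field.
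\end{proof}

\section{The main theorem}\label{s4}

\subsection{}\label{main}
Below, $\p$ runs over the prime ideals of $Z$ and $\m$ over the maximal ideals. Parts 1, 3 and 4 together contain all three parts of \cite[Theorem 5.1]{Br}.

\begin{thm}
Let $A$ and $Z$ be as in (\ref{stand}), with $A$ Cohen-Macaulay.

1. Let $\m$ be a smooth point with $A\m\ne A$. Then
\[ \gk A/A\m\;=\;n-d+t(\m). \]
If $Z$ is central, it is unruffled at $\m$ if and only if $t(\m)=0$.

2. The module $A_Z$ is flat if and only if $\fd A_Z<\infty$ and $\gk A/A\p\le n-\hgt\p$ for all $\p$. If $Z$ is smooth, then
\[ \fd A_Z\;=\;\max_\p\,(\gk A/A\p+\hgt\p)-n. \]

3. Assume {\rm (N)}. If $0\ne c\in Z$ and $Z_c$ is smooth, then the flat dimension of $A_c$ over $Z_c$ is
\[ \max_{c\notin\m}\,\gk A/A\m-(n-d). \]

4. Assume {\rm (N)}, that $\fd A_Z<\infty$, and that $A\m\neq A$ for all $\m$. The following are equivalent:
\begin{enumerate}
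\item[(a)] $A_Z$ is flat;
\item[(b)] $\gk A/A\m=n-d$ for all $\m$;
\item[(c)] $\gk A/A\m$ is independent of $\m$.
\end{enumerate}
They imply that $Z$ is Cohen-Macaulay. If $Z$ is central, they hold if and only if $Z$ is unruffled.
\end{thm}

\subsection{Proof of (\ref{main}).1}
Here $0\le t(\m)\le d=\depth Z_\m$, so the formula is Lemma (\ref{ab}). Suppose $Z$ is central. If it is unruffled at $\m$, then $n-d+t(\m)=\gamma\le n-d$ by Lemma (\ref{central}).1, so $t(\m)=0$. Conversely, if $t(\m)=0$, then Lemma (\ref{central}) gives $n-d=\gk A/A\m\le\gamma\le n-d$. \qed

\subsection{Proof of (\ref{main}).2}
Suppose that $t=\fd A_Z$ is finite. Lemmas (\ref{flatdim}) and (\ref{ab}) give a prime $\p$ with
\begin{equation}\label{witness}
\gk A/A\p\;\ge\;n-\depth Z_\p+t\;\ge\;n-\hgt\p+t .
\end{equation}
So the stated inequalities force $t=0$.

Conversely, let $A_Z$ be flat, and take a chain of primes $0=\p_0\subset\dots\subset\p_h=\p$ with $h=\hgt\p$. By flatness, an element of $\p_{i+1}\setminus\p_i$ acts injectively on $A/A\p_i$. Applying \eqref{drop} $h$ times gives $\gk A/A\p\le n-h$.

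Finally, let $Z$ be smooth, and let $\mathbf x=(x_1,\dots,x_r)$ generate a prime $\p$ with $A\p\ne A$. Then $H_q(\mathbf x;Z)=0$ for $q>r-\hgt\p$. The spectral sequence $\Tor_s^Z(A,H_q(\mathbf x;Z))\Rightarrow H_{s+q}(\mathbf x;A)$ shows that $\tau(A)\le r-\hgt\p+t$. By Proposition (\ref{depth}), $\gk A/A\p\le n-\hgt\p+t$. Together with \eqref{witness}, this proves the formula. \qed

\subsection{Proof of (\ref{main}).3 and (\ref{main}).4}
By Lemma (\ref{flatdim}), the flat dimension of $A_c$ is the maximum of $t(\m)$ over the maximal ideals not containing $c$. By Lemma (\ref{ab}), this maximum is attained at a point with $A\m\ne A$. So 3 follows from 1.

For 4, Lemma (\ref{ab}) gives
\begin{equation}\label{closed}
\gk A/A\m\;=\;n-\depth Z_\m+t(\m)\;\ge\;n-d+t(\m)\qquad\text{for all }\m .
\end{equation}
If (a) holds, then $\gk A/A\m\le n-d$ by 2. So \eqref{closed} yields (b), and also $\depth Z_\m=d$. Clearly (b) implies (c). If (c) holds, the common value is at most $n-d$ by Lemma (\ref{dense}). Then every $t(\m)$ is zero by \eqref{closed}, and Lemma (\ref{flatdim}) gives (a).

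If $Z$ is central and unruffled, then (c) holds. If $Z$ is central and (a) and (b) hold, then $\gamma=n-d$ by Lemma (\ref{central}), so $Z$ is unruffled. \qed

\subsection{Examples}\label{examples}
\textbf{1.} \emph{Without {\rm (N)}, closed fibres need not detect flatness.} Let $Z=k[s,x,y]$, embedded diagonally in $A=Z\times k(s)[x,w]$ with $y\mapsto xw$ in the second factor. Then $A$ is noetherian, Cohen-Macaulay of GK-dimension $3$, and torsion-free over $Z$. Every maximal ideal of $Z$ meets $k[s]$ nontrivially, so $A/A\m=Z/\m$. Also $\gamma=0$, so $Z$ is unruffled. But $\gk A/A\p=2$ for $\p=(x,y)$, and hence $\fd A_Z=1$.

\textbf{2.} The extension $k[x^2,x^3]\subset k[x]$ shows that finiteness of $\fd A_Z$ is needed in parts 2 and 4. The need for the Cohen-Macaulay hypothesis is shown in \cite[5.4]{Br}.

\textbf{3.} Let $A$ be the $d$th Weyl algebra over a field of characteristic $0$, and let $Z\subset A$ be a smooth affine commutative subalgebra of dimension $d$. By part 3, $A_Z$ is flat if and only if each joint eigenvalue system $A/A\m$ is holonomic or zero.

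\section{Noncommutative subalgebras}\label{s5}

\subsection{Four spectral sequences}
A noetherian ring $R$ is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides and, for each finitely generated left or right module $M$, every submodule of $\Ext^u_R(M,R)$ has grade at least $u$. The same bound then holds for subquotients. Moreover, grade never decreases on passing to a subquotient of a finitely generated module \cite[\S4]{Lev}. The ring is \emph{Auslander regular} if it also has finite global dimension.

Let $B\to A$ be a ring homomorphism, with $B$ noetherian of finite global dimension. Let $N$ be a finitely generated left $B$-module and $M$ a finitely generated right $B$-module. Choose finite resolutions $P$ of $N$ and $P'$ of $M$ by finitely generated projectives. We have isomorphisms of bounded complexes
\begin{gather*}
\Hom_B(P,B)\otimes_BA\cong\Hom_B(P,A)\cong\Hom_A(A\otimes_BP,A),\\
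\Hom_B(\Hom_B(P',B),A)\cong P'\otimes_BA,\qquad \Hom_A(\Hom_B(P,A),A)\cong A\otimes_BP .
\end{gather*}
They give the standard convergent spectral sequences
\begin{align}
\Tor_i^B(\Ext_B^q(N,B),A)&\Longrightarrow\Ext_B^{q-i}(N,A),\label{S1}\\
\Ext_A^u(\Tor_s^B(A,N),A)&\Longrightarrow\Ext_B^{u+s}(N,A),\label{S2}\\
\Ext_B^p(\Ext_B^q(M,B),A)&\Longrightarrow\Tor^B_{q-p}(M,A),\label{S3}\\
\Ext_A^u(\Ext_B^p(N,A),A)&\Longrightarrow\Tor^B_{p-u}(A,N).\label{S4}
\end{align}
The last is a spectral sequence of left $A$-modules.

\subsection{The general formula}\label{general}
The following proof uses the biduality method familiar from \cite{Bj,Lev}. Note that left $B$-modules now test the flatness of $A$ as a \emph{left} $B$-module.

\begin{thm}
Let $B\to A$ be a homomorphism of nonzero noetherian rings, with $B$ Auslander regular and $A$ Auslander-Gorenstein. Then
\begin{equation}\label{jformula}
\fd{}_BA\;=\;\max\bigl\{\,j_B(N)-j_A(\Tor_s^B(A,N))-s\,\bigr\},
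\end{equation}
where $s\ge0$ and $N$ runs over the nonzero finitely generated left $B$-modules. In particular, \eqref{gkformula} holds if $A$ and $B$ are Cohen-Macaulay algebras of GK-dimensions $n$ and $d$.
\end{thm}

\begin{proof}
Put $t=\fd{}_BA$. By \eqref{S1}, $\Ext_B^p(N,A)=0$ for $p<j_B(N)-t$. So, by \eqref{S4}, $\Tor_s^B(A,N)$ has a finite filtration by subquotients of the modules $\Ext_A^{p-s}(\Ext^p_B(N,A),A)$ with $p\ge j_B(N)-t$. The Auslander condition for $A$ gives $j_A(\Tor_s^B(A,N))\ge j_B(N)-t-s$. Hence every term on the right of \eqref{jformula} is at most $t$.

Now choose a finitely generated right module $M$ with $\Tor_t^B(M,A)\ne0$. By \eqref{S3} there are $p,q$ with $q-p=t$ such that $N=\Ext^q_B(M,B)$ satisfies $\Ext_B^p(N,A)\neq0$. The Auslander condition for $B$ gives $j_B(N)\ge q$. By \eqref{S2}, there is an $s$ with $j_A(\Tor_s^B(A,N))\le p-s$. The term for this $N$ and $s$ is at least $q-p=t$.
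\end{proof}

\subsection{Subalgebras finite over their centres}\label{pi}

\begin{cor}
In Theorem (\ref{general}), suppose that $B\to A$ is a map of $k$-algebras, and that $B$ is Cohen-Macaulay and is a finite module over an affine central subalgebra $C$. Then the maximum in \eqref{jformula} is attained with $s=0$. If $A$ is also Cohen-Macaulay, then ${}_BA$ is flat if and only if \eqref{naive} holds.
\end{cor}

\begin{proof}
Given $N$, let $I=\operatorname{ann}_CN$ and $N'=B/BI$. Then $\gk N'\le\dim C/I=\gk N$, so $j_B(N')\ge j_B(N)$. Computing with a free resolution of $N$ of finite type, we see that $\Tor_s^B(A,N)$ is a subquotient of an $A$-$C$-bimodule $A^r$, and it is killed by $I$. By Lemma (\ref{bimod}).2, its grade is at least that of $A/AI=A\otimes_BN'$. So the term for $(N',0)$ is at least the term for $(N,s)$.
\end{proof}

\subsection{Graded subalgebras}\label{graded}
Let $B=k\oplus B_1\oplus B_2\oplus\cdots$ be a noetherian connected graded algebra of finite global dimension $d$, and write $B_+=B_{\ge1}$. Assume that $B$ is \emph{Artin-Schelter regular}, so that $\Ext_B^q(k,B)$ is zero for $q\ne d$ and one-dimensional for $q=d$.

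\begin{thm}
Let $B$ be a graded subalgebra of an $\mathbb N$-graded left noetherian Cohen-Macaulay algebra $A$ of GK-dimension $n$. Suppose that $A\otimes B^{op}$ is left noetherian. Then
\[ \pd{}_BA\;=\;\gk A/AB_+-(n-d). \]
If $\gk A/AB_+=n-d$, then $A$ is free over $B$ on both sides.
\end{thm}

The hypothesis on $A\otimes B^{op}$ is automatic if, for example, $B$ is an iterated Ore extension of $k$ by automorphisms and skew derivations. Many other cases are given in \cite[\S4]{ASZ}.

\begin{proof}
Let $P$ be the minimal graded free resolution of ${}_Bk$. Put $K=A\otimes_BP$ and $T_s=H_s(K)=\Tor_s^B(A,k)$, so that $T_0=A/AB_+$. We first claim that
\begin{equation}\label{claim}
\gk T_s\;\le\;\gk T_0\qquad\text{for all }s.
\end{equation}

Form the Rees module $R=\bigoplus_{i\in\mathbb Z}R_i$, where $R_i=AB_{\ge i}$. It is a graded module over $\Gamma=(A\otimes B^{op})[v]$. Here $A$ has degree $0$, $B_m$ acts by right multiplication in degree $m$, and $v$ acts in degree $-1$ by the inclusions $R_i\subseteq R_{i-1}$. The element $1\in R_0$ generates $R$, and $\Gamma$ is left noetherian. So $R$ has a resolution by graded free $\Gamma$-modules of finite rank. These are free right $B$-modules, and applying $-\otimes_Bk$ to $\Gamma$ gives $A[v]$, which lies in degrees at most $0$. Therefore each $\Tor_s^B(R,k)$ vanishes in large degrees.

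On the other hand, the degree $i$ component of $R\otimes_BP$ is a subcomplex $K^{(i)}$ of $K$. A summand $B(-a)$ of $P_s$ contributes $AB_{\ge i-a}\subseteq A$ to it. We have just shown that $K^{(i)}$ is exact for large $i$. So $T_s=H_s(K/K^{(i)})$ is a subquotient of a finite direct sum of modules $A/AB_{\ge l}$. Each $AB_{\ge l}/AB_{\ge l+1}$ is an image of $T_0\otimes B_l$. Exactness of GK-dimension now proves \eqref{claim}.

Put $j=j_A(T_0)=n-\gk T_0$. By \eqref{claim}, every $T_s$ has grade at least $j$. So \eqref{S2} shows that $\Ext_B^p(k,A)=0$ for $p<j$, and that $\Ext_B^j(k,A)=\Ext_A^j(T_0,A)\ne0$. By \eqref{S1} and Artin-Schelter regularity, $\Ext_B^p(k,A)\cong\Tor^B_{d-p}(k,A)$. Hence the minimal graded free resolution of ${}_BA$ has length $d-j$, which is the stated formula.

If $j=d$, then ${}_BA$ is free. Lemma (\ref{acyc}), applied to $K$, also gives $T_s=0$ for $s>0$, so $A_B$ is free.
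\end{proof}

\section{An unruffled extension which is not flat}\label{s6}

\subsection{}\label{counter}
In this section $k=\C$, $G=SL_6(\C)$, $\g=\mathfrak{sl}_6(\C)$ and $B=U(\g)$, so $d=35$. Let $X$ be a smooth irreducible affine variety. Its ring of differential operators $\D(X)$ is a simple affine noetherian domain of global dimension $\dim X$ and GK-dimension $2\dim X$ \cite[Chapter 15]{MR}. Over $B$ and over $\D(X)$, the GK-dimension of a finitely generated module $M$ is the dimension of its characteristic variety $\Ch M$ \cite{MS}. Both rings are Auslander regular and Cohen-Macaulay, on each side \cite{Bj,MS}.

\begin{thm}
There are a smooth irreducible affine variety $X$ of dimension $32$ and an embedding of $B$ in $A=\D(X)$, so that $n-d=29$, with the following properties.

1. For all finitely generated left $B$-modules $N$ and right $B$-modules $M$,
\[ \gk(A\otimes_BN)\le\gk N+29,\qquad \gk(M\otimes_BA)\le\gk M+29 . \]

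2. $A$ is flat neither as a left nor as a right $B$-module.
\end{thm}

\begin{cor}
Embed $B$ diagonally in $A'=A\times B[z_1,\dots,z_{29}]$, an affine Auslander regular Cohen-Macaulay algebra of GK-dimension $64$. Then induction from $B$ to $A'$ raises the GK-dimension of every nonzero finitely generated left or right module by exactly $29$. Nevertheless $A'$ is flat over $B$ on neither side.
\end{cor}

The corollary is immediate, since $\gk N[z_1,\dots,z_{29}]=\gk N+29$. It shows that the constancy condition suggested in \cite[7.4]{Br} does not imply flatness.

We shall take for $A$ a ring of twisted differential operators, as in \cite{BB}, on an open subset of a homogeneous space. The moment map will have just one oversized fibre, and this matters only for finite dimensional modules. As in the Borel-Weil-Bott theorem, a suitable twist moves their contribution out of homological degree zero.

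\subsection{A subalgebra of $\g$}\label{sub}
Let $e$ be the upper triangular nilpotent Jordan block of size $6$, and let $h=\operatorname{diag}(5,3,1,-1,-3,-5)$. These belong to an $\mathfrak{sl}_2$-triple, and the matrix $e^2$ satisfies $[h,e^2]=4e^2$. Put
\[ \n=\C e+\C e^2,\qquad \h=\C h+\n . \]
Then $\h$ is the Lie algebra of a closed connected solvable subgroup $H$ of $G$. We identify $\g^*$ with $\g$ by the trace form, and write $\g_x$ for the centraliser of $x$.

\begin{lem}
Every nonzero adjoint orbit $O$ has $\dim O\geq10$ and $\dim(O\cap\h^\perp)\le\dim O-3$.
\end{lem}

\begin{proof}
The centraliser in $\mathfrak{gl}_6$ of a matrix has dimension $\sum m_i^2$. Here $(m_i)$ is the partition of $6$ obtained by combining the transposes of the Jordan types at the various eigenvalues. Its largest part is the largest dimension of an eigenspace.

A nonzero $x\in\h$ either has distinct eigenvalues, or is regular nilpotent, or is a multiple of $e^2$. In each case its eigenspaces have dimension at most $2$, so $\dim\g_x\le11$. We claim that
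\begin{equation}\label{five}
\dim(O\cap\g_x)\;\le\;\dim O-5 .
\end{equation}
If the elements of $O$ have no eigenspace of dimension $5$, then $\dim O\ge36-(4^2+2^2)=16$, and \eqref{five} follows. Otherwise $\dim O=10$, and there is a scalar $c$ such that $\eta-c$ has rank one for all $\eta\in O$. If $\eta$ commutes with $x$, then $\eta-c=w\otimes f$, where $w$ is an eigenvector of $x$ and $f$ is an eigenvector of its transpose. Such matrices form a set of dimension at most $3$. This proves \eqref{five}.

Letting $x$ vary in the projective plane $\mathbb P(\h)$, we see that $\{\eta\in O:\h\cap\g_\eta\ne0\}$ has dimension at most $\dim O-3$. At any other point $\eta$ of $O$, the restriction map $O\to\h^*$ has surjective differential, because $[\g,\eta]^\perp=\g_\eta$. So $O\cap\h^\perp$ has codimension $3$ in $O$ at each such point lying in $\h^\perp$.
\end{proof}

\subsection{The embedding}\label{embed}
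Since $H$ is connected and solvable, $G\to G/H$ is locally trivial in the Zariski topology \cite{Ro}. Choose a nonempty affine open set $X\subseteq G/H$ admitting a section, and identify $X$ with its image in $G$. Then $\Omega=XH\cong X\times H$ is an affine open subset of $G$. Let $\Lambda=\D(\Omega)^H$, where $H$ acts by right translation.

We describe $\Lambda$ in two ways. Let $\xi\in\g$ act on functions by $(\xi F)(g)=\frac{d}{dt}F(\exp(-t\xi)g)|_{t=0}$. This action commutes with $H$, and $\D(\Omega)=\OO(\Omega)\otimes B$. Hence
\[ \Lambda=\OO(X)\otimes B \]
is a free right $B$-module. The product decomposition of $\Omega$ gives an isomorphism of algebras
\[ \Lambda\cong\D(X)\otimes U(\h), \]
in which $\eta\in\h$ corresponds to the vector field $\hat\eta$ given by $(\hat\eta F)(xb)=\frac{d}{dt}F(x\exp(-t\eta)b)|_{t=0}$, for $x\in X$ and $b\in H$. In the first description, $\hat\eta$ is the element $x\mapsto\Ad(x)\eta$ of $\OO(X)\otimes\g$.

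Let $\lambda$ be the character of $\h$ with $\lambda(h)=2$ and $\lambda(\n)=0$. Put $A=\D(X)$, and let $\varphi$ be the composite
\[ B\;\subseteq\;\Lambda\;\xrightarrow{\ 1\otimes\lambda\ }\;A . \]
Injectivity of $\varphi$ will be checked in (\ref{finish}).

For $\xi\in\g$, the operator $\varphi(\xi)$ has order at most one, and its symbol is the vector field induced by $\xi$ on $G/H$. So $\gr\varphi$ corresponds to the moment map $\mu:T^*X\to\g$. Up to sign, $\mu$ identifies $T^*_xX$ with $\Ad(x)\h^\perp$. Thus
\[ \mu^{-1}(\xi)\cong\{x\in X:\Ad(x)^{-1}\xi\in\h^\perp\}. \]
For $\xi\ne0$, Lemma (\ref{sub}) shows that the right $H$-stable set $\{g\in G:\Ad(g)^{-1}\xi\in\h^\perp\}$ has dimension at most $35-3$. Therefore
\begin{equation}\label{fibres}
\dim\mu^{-1}(\xi)\le29\quad(\xi\ne0),\qquad\dim\mu^{-1}(0)=32 .
\end{equation}

\subsection{Finite dimensional modules}\label{fin}

\begin{lem}
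Let $V$ be a finite dimensional left $B$-module. Then $\Tor_s^B(A,V)=0$ unless $s$ is $1$ or $2$. For the trivial module, $\Tor_1^B(A,\C)\cong\OO(X)$ as an $\OO(X)$-module.
\end{lem}

\begin{proof}
Since $\Lambda$ is free as a right $B$-module, and $A=\D(X)\otimes\C_\lambda$ as a right $\Lambda$-module,
\[ \Tor_s^B(A,V)\cong\Tor_s^\Lambda(A,\Lambda\otimes_BV)\cong\Tor_s^{U(\h)}(\C_\lambda,\OO(X)\otimes V). \]
Here $\eta\in\h$ acts on a regular function $f:X\to V$ by $(\hat\eta f)(x)=(\Ad(x)\eta)f(x)$. The action of $\g$ on $V$ integrates to $G$. The $\OO(X)$-linear substitution $f(x)=xf'(x)$ turns the action of $\hat\eta$ into that of $1\otimes\eta$. So, as $\OO(X)$-modules,
\[ \Tor_s^B(A,V)\cong\OO(X)\otimes H_s(\h,V\otimes\C_{-\lambda}). \]
This vanishes for $s>3$.

The group $H_0$ is $V/(\n V+(h-2)V)$. It is zero because all eigenvalues of $h$ on $V/eV$ are at most $0$, by $\mathfrak{sl}_2$-theory.

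The group $H_3$ is the space of $\h$-invariants in $\wedge^3\h\otimes V\otimes\C_{-\lambda}$. As $h$ acts on $\wedge^3\h$ by $6$, it is isomorphic to $\{w\in V:\n w=0,\ hw=-4w\}$. It is zero because all eigenvalues of $h$ on $\ker e$ are at least $0$.

Finally, take $V=\C$. The Chevalley-Eilenberg differential kills $\wedge\n$. It sends $h\wedge\omega$ to $\pm(a-2)\omega$ when $\omega\in\wedge\n$ has $h$-weight $a$. The weights of $\wedge\n$ are $0,2,4,6$, and weight $2$ is spanned by $e$. So $H_1$ is one-dimensional.
\end{proof}

\subsection{Proof of Theorem (\ref{counter})}\label{finish}
Let $N$ be a finitely generated left $B$-module. If $N$ is finite dimensional, then $A\otimes_BN=0$ by Lemma (\ref{fin}).

Suppose that $N$ is infinite dimensional. Gabber's inequality \cite[Chapter 9]{KL} states that $2\gk N\ge\gk B/\operatorname{ann}N$. The right side is the dimension of a $G$-stable closed subset of $\g$ containing a nonzero orbit. So $\gk N\ge5$ by Lemma (\ref{sub}). For a good filtration of $N$, the module $\gr A\otimes_{\gr B}\gr N$ maps onto $\gr(A\otimes_BN)$. Hence $\Ch(A\otimes_BN)\subseteq\mu^{-1}(\Ch N)$, and \eqref{fibres} gives
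\[ \gk(A\otimes_BN)\;\le\;\max(\gk N+29,\,32)\;=\;\gk N+29 . \]
The same argument applies to infinite dimensional right modules.

Now let $M$ be a finite dimensional right module. By Poincar\'e duality for $\g$, we have $M\cong\Ext_B^{35}(V,B)$ for a finite dimensional left module $V$. Since $B$ has global dimension $35$, it follows that $M\otimes_BA\cong\Ext_B^{35}(V,A)$. Consider \eqref{S2} for $V$. Its nonzero terms have $u\le32$, the global dimension of $A$, and $s\le2$, by Lemma (\ref{fin}). So $M\otimes_BA=0$. This proves 1.

If $I=\ker\varphi$ were nonzero, then 1 would give $64=\gk(A\otimes_BB/I)\le34+29$, which is false. So $\varphi$ is an embedding.

By Lemma (\ref{fin}), $\Tor_1^B(A,\C)\neq0$, so $A_B$ is not flat. This $A$-module has GK-dimension at least $32$, since it is free of rank one over $\OO(X)$. So \eqref{gkformula} gives $\fd{}_BA\ge32-0-1-29=2$. This proves 2. \qed

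\section{Questions}\label{s7}

\subsection{Countable fields}
Part 2 of Theorem (\ref{main}) holds over every field, but we use (N) to pass to closed points. The algebra in Example (\ref{examples}).1 is not affine. Does every \emph{affine} noetherian Cohen-Macaulay algebra over a countable field satisfy (N)? We have not settled this. A positive answer would make (N) redundant for affine algebras.

\subsection{Graded algebras}
Does Theorem (\ref{graded}) hold without the assumption that $A\otimes B^{op}$ is left noetherian? It is used only to prove \eqref{claim}.

\subsection{Other subalgebras}
For which Auslander regular Cohen-Macaulay algebras $B$ does \eqref{naive} always imply that ${}_BA$ is flat? Does this hold for the Weyl algebras? Can the algebra $A'$ in Corollary (\ref{counter}) be replaced by a prime one?

\end{document}
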